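\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\renewcommand{\L}{\mathcal L}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that ordered random walks converge to the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $d=\lfloor T^a\rfloor$ independent continuous-time random walks and condition them, by a Doob transform, to keep their order forever. Denisov, FitzGerald and Wachtel proved that for $a<3/50$ the highest walkers converge near time $T$ to the Airy line ensemble. We give a short proof of this theorem, valid for $a<3/49$ and under a weaker hypothesis on the increments. Its main step is a two-sided estimate of the harmonic function, in every dimension, which follows from a single application of optional stopping.
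\end{abstract}

\paragraph{2020 MSC classes.} Primary 60G50, 60K35; secondary 60G40, 60F17.

\section{Introduction}

The Airy line ensemble describes the edge of many systems of non-intersecting paths. Its finite-dimensional distributions were found by Pr\"ahofer and Spohn~\cite{ps}. Corwin and Hammond~\cite{ch} constructed it as a family of continuous curves and obtained it as the uniform limit of non-intersecting Brownian bridges. It is also the starting point for the construction of the directed landscape~\cite{dov}. Convergence is known for several exactly solvable families of non-intersecting random walks~\cite{dnv}, and it is natural to ask how far the law of the increments matters.

For a fixed number of walkers with general increments, the conditioned process was constructed by Eichelsbacher and K\"onig~\cite{ek} and by Denisov and Wachtel~\cite{dw}; see also~\cite{dfz}. When the number of paths grows slowly, one can try to import Brownian results through a strong approximation. This was done for last passage percolation in~\cite{bs1,bm}. It was done for non-intersecting bridges in~\cite{bs2}, where the number of steps has to be superexponential in the number of paths.

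The closest work is that of Denisov, FitzGerald and Wachtel~\cite{dfw}, who reached a polynomial number of walkers. Their argument rests on comparing the harmonic function $V$ of the killed walk with the Vandermonde determinant $\Delta$. They bound $V$ from above by an average of randomly shifted copies of $\Delta$, which they show to be superharmonic by likelihood ratio ordering. They bound $V$ from below by truncating the increments and iterating over an infinite sequence of time scales. The passage to Brownian motion then uses monotonicity of $V$, two monotone couplings of Dyson Brownian motion and the limit law of the smallest GUE gap.

The purpose of this paper is to prove their main theorem without these tools. There are three simplifications.
\begin{enumerate}
\item Just before the walk leaves the Weyl chamber, the jumping walker draws level with a neighbour, and at that point $\Delta$ vanishes. Expanding around this point shows that one \emph{deterministic} shift $h$ of $\Delta$ dominates $2|\Delta|$ on average at the exit. Optional stopping then gives $|V-\Delta|\le h-\Delta$, which is both bounds at once.
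\item We dominate the ordered walk \emph{from above} by non-intersecting Brownian motions. The bound $V\le h$ holds in the whole chamber, so nothing has to be known about the gaps at the final time.
\item A single use of Weyl's inequality in the matrix model removes both the starting point and the time that the walkers need to separate.
\end{enumerate}

Several ideas come from earlier work. The overall plan, to wait until the walkers have separated and then couple them to Brownian motions with shifted starting points, is that of~\cite{dw,dfw}. Shifted determinants are used as majorants in~\cite[Proposition 8]{dfw}, and give $V$ exactly for exponential increments~\cite{df}. The difference of a shifted and an unshifted determinant appears as a martingale in a finite-time estimate in~\cite[Lemma 12]{dfw}. For two walkers, our exit estimate is essentially Wald's classical overshoot argument~\cite{wald}. Lemmas~\ref{lem:rough} and~\ref{lem:separation} below are streamlined forms of Lemmas 13, 14, 17 and 18 of~\cite{dfw}. No result of~\cite{dfw} is used in our proofs.

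Section~\ref{sec:results} contains the statements. Section~\ref{sec:two-sided} proves the two-sided estimate and Section~\ref{sec:rough} a rough lower bound on $V$. The main theorem is proved in Section~\ref{sec:convergence}. The Appendix checks that our hypothesis covers those of~\cite{dfw}.

\section{Statement of results}
\label{sec:results}

\subsection{Background and notation}

Let $d\ge2$. Under $\pr_x$, let $S=(S_1,\dots,S_d)$ consist of independent compound Poisson processes with $S(0)=x$, each jumping at rate one with increments distributed as $X$. Let $B$ be a standard Brownian motion in $\R^d$. We write $e_1,\dots,e_d$ for the unit vectors, $\rho=(1,2,\dots,d)$, and
\[
|x|=\max_j|x_j|,\qquad g(x)=\min_{j<d}(x_{j+1}-x_j),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\]
The Weyl chamber is $W^d=\{x:g(x)>0\}$. Let $\tau$ and $\tau^{\rm bm}$ be the exit times of $S$ and $B$ from $W^d$, and put
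\begin{equation}\label{eq:V}
V(x)=\lim_{t\to\infty}\E_x[\Delta(S(t));\tau>t],\qquad x\in W^d.
\end{equation}
Sections~\ref{sec:two-sided} and~\ref{sec:rough} show along the way that this limit exists, is positive, and satisfies $\E_x[V(S(t));\tau>t]=V(x)$. The \emph{ordered random walk} and \emph{non-intersecting Brownian motions} are the strong Markov processes defined by
\begin{align*}
\E^{(V)}_x[F(S)]&=V(x)^{-1}\,\E_x[F(S)V(S(t));\tau>t],\\
\E^{(\Delta)}_x[F(B)]&=\Delta(x)^{-1}\,\E_x[F(B)\Delta(B(t));\tau^{\rm bm}>t],
\end{align*}
for bounded measurable functions $F$ of the path on $[0,t]$.

\subsection{Assumptions on the increments}
\label{sec:assumptions}

We assume that $\E X=0$ and $\E X^2=1$, and that overshoots have a uniform exponential moment: there is $\delta\in(0,1]$ such that, for both $Z=X$ and $Z=-X$,
\begin{equation}\label{eq:O}
\E\big[e^{\delta(Z-\theta)};Z\ge\theta\big]\le\tfrac43\,\pr(Z\ge\theta)\qquad\text{for all }\theta\ge0.
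\end{equation}
The case $\theta=0$ gives $\E e^{\delta|X|}<\infty$. In~\cite{dfw} it is assumed that $X$ has an exponential moment, together with either a log-concave density or a likelihood ratio condition. Each alternative implies~\eqref{eq:O}, as we verify in the Appendix.

\subsection{Main results}

Fix $a>0$, $k\ge1$ and $L>0$, and set $\gamma=1/2-a/6$. For a path $w$ in $\R^d$, define its edge rescaling by
\[
(\Phi_Tw)_i(t)=T^{-\gamma}\Big(w_{d-i+1}(T+2T^{1-a/3}t)-2T^{1/2+a/2}-2T^{1/2+a/6}t\Big)
\]
for $1\le i\le k$ and $|t|\le L$. As in~\cite{dfw}, the space of c\`adl\`ag paths carries the uniform metric and the $\sigma$-algebra generated by evaluations, and weak convergence is meant as in~\cite[Sections 6 and 15]{bill}. Let $\L=(\L_1,\L_2,\dots)$ be the parabolic Airy line ensemble.

\begin{theorem}\label{thm:main}
Let the assumptions of Section~\ref{sec:assumptions} hold. Let $0<a<3/49$ and $d=\lfloor T^a\rfloor$, and let $x=x(T)\in W^d$ satisfy $|x|=o(T^{1/2-a/6})$. Then, under $\pr^{(V)}_x$, the process $\Phi_TS$ converges weakly as $T\to\infty$ to $(\L_1,\dots,\L_k)$ restricted to $[-L,L]$.
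\end{theorem}

This contains~\cite[Theorem 1]{dfw}, which requires $a<3/50$. Evaluating the top line at $t=0$ gives the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, $T^{a/6-1/2}(S_d(T)-2T^{1/2+a/2})$ converges in law to the Tracy--Widom GUE distribution.
\end{corollary}

The key estimate is not asymptotic. Put
\[
r=2\delta^{-1}(1+\log d),\qquad h(x)=\Delta(x+r\rho).
\]

\begin{proposition}\label{prop:V}
Under the assumptions of Section~\ref{sec:assumptions}, for every $d\ge2$ and $x\in W^d$,
\[
2\Delta(x)-h(x)\le V(x)\le h(x).
\]
\end{proposition}

Since $x_j-x_i\ge(j-i)g(x)$, we have for $x\in W^d$ and $s\ge0$
\begin{equation}\label{eq:ratio}
1\le\frac{\Delta(x+s\rho)}{\Delta(x)}=\prod_{i<j}\Big(1+\frac{s(j-i)}{x_j-x_i}\Big)\le e^{sd^2/g(x)}.
\end{equation}
Hence $V(x)\sim\Delta(x)$ whenever $g(x)/(d^2\log d)\to\infty$. This recovers~\cite[Proposition 3]{dfw}.

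\subsection{Results quoted from the literature}

Apart from textbook facts, the proof uses the following three results.

\smallskip\noindent\textbf{(A) Strong approximation}~\cite[Theorem 1]{kmt}. Let $U(n)$ be a sum of $n$ i.i.d.\ centred variables with unit variance and a moment generating function that is finite near zero. Then $U$ can be coupled with a standard Brownian motion $\beta$ so that, for some $c,C>0$ and all $n\ge1$ and $u>0$,
\[
\pr\Big(\max_{l\le n}|U(l)-\beta(l)|>C\log n+u\Big)\le Ce^{-cu}.
\]

\noindent\textbf{(B) The matrix model}~\cite{dyson,grabiner}. Let $H$ be a $d\times d$ Hermitian Brownian motion with $H(0)=0$ and $\E|H_{ij}(t)|^2=t$. Write $\eig A$ for the vector of eigenvalues of $A$ in increasing order. For $y\in W^d$, the process $\eig(\diag y+H(\cdot))$ has law $\pr^{(\Delta)}_y$.

\smallskip\noindent\textbf{(C) The Brownian edge limit}~\cite[Theorem 3.1]{ch}, in the form of~\cite[Theorem 2.1]{dov}. As $d\to\infty$, the processes
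\[
D^d_i(t)=d^{1/6}\Big(\big(\eig H(1+2d^{-1/3}t)\big)_{d-i+1}-2d^{1/2}-2d^{1/6}t\Big),\qquad i\le k,
\]
converge jointly in law to $\L_1,\dots,\L_k$, uniformly on compact sets.

\smallskip
From now on $c$ and $C$ denote positive constants that depend only on the law of $X$ and may change between lines.

\section{A two-sided bound on the harmonic function}
\label{sec:two-sided}

We first recall why $\Delta(S(t))$ is a martingale~\cite{kor}. If $\xi_1,\dots,\xi_d$ are i.i.d.\ with all moments finite, then for every $x\in\R^d$
\[
\E\Delta(x+\xi)=\det\big[\E(x_j+\xi_1)^{i-1}\big]_{i,j=1}^d=\Delta(x),
\]
because $u\mapsto\E(u+\xi_1)^{i-1}$ is a monic polynomial of degree $i-1$. For the same reason $h(S(t))$ is a martingale. All moments of $\sup_{s\le t}|S(s)|$ are finite, so the expectations up to time $t$ below converge absolutely.

\begin{proof}[Proof of Proposition~\ref{prop:V}]
\emph{Step 1: moving one coordinate.} Let $y$ lie in the closure of $W^d$, let $1\le l\le d$ and $v\in\R$. We claim that, for both $p=\Delta$ and $p=h$,
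\begin{equation}\label{eq:expand}
|p(y+ve_l)-p(y)|\le h(y)\big(e^{\delta|v|}-1\big).
\end{equation}
Indeed, $p(y+ve_l)$ is a product over pairs $i<j$. The factor is $a_{ij}\pm v$ if $l\in\{i,j\}$ and $a_{ij}$ otherwise, where
\[
0\le a_{ij}\le b_{ij}:=y_j-y_i+r(j-i).
\]
Multiply out, and bound each term containing $v$ by replacing $a_{ij}$ with $b_{ij}$ and $\pm v$ with $|v|$. As $\prod b_{ij}=h(y)$ and $b_{ij}\ge r(j-i)$, the left side of~\eqref{eq:expand} is at most
\[
h(y)\Big(\prod_{i\ne l}\Big(1+\frac{|v|}{r|i-l|}\Big)-1\Big).
\]
The claim follows from $\sum_{i\ne l}|i-l|^{-1}\le2(1+\log d)=\delta r$.

\emph{Step 2: the exit jump.} We show that for $w\in W^d$ and every $l$,
\begin{equation}\label{eq:jump}
\E\big[(h-2|\Delta|)(w+Xe_l);\ w+Xe_l\notin W^d\big]\ge0.
\end{equation}
An upward exit means that $l<d$ and $X\ge\theta:=w_{l+1}-w_l$. The point $y=w+\theta e_l$ lies on the boundary of $W^d$, so $\Delta(y)=0$. Using~\eqref{eq:expand} for both polynomials with $v=X-\theta$, we find that on $\{X\ge\theta\}$
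\[
(h-2|\Delta|)(w+Xe_l)\ge h(y)\big(4-3e^{\delta(X-\theta)}\big).
\]
By~\eqref{eq:O}, the right side has non-negative integral over $\{X\ge\theta\}$. Downward exits are treated in the same way, with $-X$ in place of $X$. This proves~\eqref{eq:jump}.

\emph{Step 3: optional stopping.} Only one walker jumps at a time. The size of the $n$-th jump of $S$ is independent of its time, of the walker making it, and of the past. Apply~\eqref{eq:jump} to this jump, on the event that it occurs by time $t$ and that $S$ has not left $W^d$ earlier. Summing over $n$ gives
\[
\E_x[h(S(\tau));\tau\le t]\ge2\,\E_x[|\Delta(S(\tau))|;\tau\le t].
\]
Now stop the martingale $(h-\Delta)(S)$ at $\tau\wedge t$. Since $h\ge\Delta$ on $W^d$,
\[
h(x)-\Delta(x)\ge\E_x[(h-\Delta)(S(\tau));\tau\le t]\ge\E_x[|\Delta(S(\tau))|;\tau\le t].
\]
Letting $t\to\infty$, we obtain
\begin{equation}\label{eq:exit}
\E_x[|\Delta(S(\tau))|;\tau<\infty]\le h(x)-\Delta(x).
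\end{equation}
Optional stopping also gives $\E_x[\Delta(S(t));\tau>t]=\Delta(x)-\E_x[\Delta(S(\tau));\tau\le t]$. So the limit~\eqref{eq:V} exists and equals
\begin{equation}\label{eq:Vexit}
V(x)=\Delta(x)-\E_x[\Delta(S(\tau));\tau<\infty].
\end{equation}
Together with~\eqref{eq:exit}, this yields $|V-\Delta|\le h-\Delta$.
\end{proof}

It is clear from~\eqref{eq:V} that $V\ge0$. By~\eqref{eq:Vexit} and the Markov property,
\[
\E_x[V(S(t));\tau>t]=\E_x[\Delta(S(t));\tau>t]-\E_x[\Delta(S(\tau));t<\tau<\infty]=V(x).
\]
Thus $V(S(t))1_{\{\tau>t\}}$ is a non-negative martingale.

\section{A rough lower bound on the harmonic function}
\label{sec:rough}

Proposition~\ref{prop:V} and~\eqref{eq:ratio} give
\begin{equation}\label{eq:half}
V(x)\ge\big(2-e^{1/3}\big)\Delta(x)\ge\tfrac12\qquad\text{if }g(x)\ge3rd^2.
\end{equation}
For other starting points we force the walkers into this region.

\begin{lemma}\label{lem:rough}
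For all $d\ge2$ and $x\in W^d$ we have $V(x)\ge\exp(-Cd^4\log^2d)$.
\end{lemma}

\begin{proof}
Choose $b\ge1$ with $q:=\pr(1/b\le X\le b)>0$, and put $K=3rd^2+b$. Consider the following scenario. For $j=d,d-1,\dots,1$ in turn, walker $j$ alone makes jumps with sizes in $[1/b,b]$, until it has risen by at least $jK$. Its total rise then lies in $[jK,jK+b]$. Hence the order is never violated, and at the end every gap is at least $K-b=3rd^2$.

The scenario takes at most $N=d(bdK+1)\le Cd^4\log d$ jumps. Given the past, each jump of $S$ is of the required kind with probability $q/d$. So the hitting time $\sigma$ of $\{g\ge3rd^2\}$ satisfies $\pr_x(\sigma<\tau)\ge(q/d)^N$. By optional stopping for a non-negative martingale and~\eqref{eq:half},
\[
V(x)\ge\E_x[V(S(\sigma));\sigma<\tau]\ge\tfrac12(q/d)^N.\qedhere
\]
\end{proof}

\section{Convergence to the Airy line ensemble}
\label{sec:convergence}

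\subsection{Outline and choice of scales}

In this section $d=\lfloor T^a\rfloor$ with $0<a<3/49$, and $T$ is large. We use two scales,
\[
m=d^2\log^2T,\qquad R=d^4\log^3T.
\]
The first is the permitted error in the coupling, and the second is the separation that we wait for. The inequality $a<3/49$ is equivalent to $8a<\gamma$, and therefore
\begin{equation}\label{eq:scales}
R^2=o(T^\gamma),\qquad R^3=o(T).
\end{equation}
We show that the ordered walk attains gaps of size $R$ within time $R^3$, moving at most $R^2$ in doing so. From then on it is dominated by non-intersecting Brownian motions. By~\eqref{eq:scales}, the initial phase is too small to be seen at the edge.

\subsection{Preliminary lemmas}

There is $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$,
\begin{equation}\label{eq:mgf}
\E_xe^{\lambda(S_j(t)-x_j)}=\exp\big(t(\E e^{\lambda X}-1)\big)\le e^{t\lambda^2}.
\end{equation}
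Doob's inequality then gives, for $0<\lambda\le\lambda_0$,
\begin{equation}\label{eq:doob}
\pr_x\Big(\sup_{s\le t}|S_j(s)-x_j|>u\Big)\le2e^{t\lambda^2-\lambda u}.
\end{equation}
The same bound holds for $B_j$. The first lemma transfers small probabilities from the free walk to the ordered one.

\begin{lemma}\label{lem:CS}
Let $x\in W^d$ with $|x|\le T$, and let $t\le2T$. For any event $A$, possibly on an enlarged probability space,
\[
\E_x[V(S(t));\tau>t,A]\le e^{Cd^2\log T}\,\pr_x(A,\tau>t)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $Y=|S(t)-x|/T$ and $n=d(d-1)$. Each factor of $h(S(t))$ has modulus at most $2|S(t)|+rd\le3T(1+Y)$. Since $v^n\le n^ne^v$ for $v\ge0$,
\[
h(S(t))^2\le(3nT)^ne^{1+Y}.
\]
By~\eqref{eq:mgf} with $\lambda=\pm1/T$ we have $\E_xe^Y\le Cd$. Hence $\E_x[h(S(t))^2]\le e^{Cd^2\log T}$. Now use $V\le h$ and the Cauchy--Schwarz inequality.
\end{proof}

Define
\[
\nu=\inf\{t\ge0:g(S(t))\ge R\},\qquad G=\{\nu\le R^3,\ |S(\nu)-S(0)|\le R^2\}.
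\]

\begin{lemma}\label{lem:separation}
As $T\to\infty$, $\pr^{(V)}_x(G)\to1$ uniformly over $x\in W^d$ with $|x|\le T$.
\end{lemma}

\begin{proof}
Suppose that $y\in W^d$ has a gap $y_{j+1}-y_j<R$. The walk started at $y$ has left $W^d$ by time $R^2$ if the increment of $S_{j+1}-S_j$ over $[0,R^2]$ is at most $-R$. The probability of this does not depend on $y$ or $j$. By the central limit theorem it tends to $\pr(N(0,2)\le-1)>1/5$. The Markov property at the multiples of $R^2$ therefore gives
\[
\pr_x(\nu>R^3,\tau>R^3)\le(4/5)^{\lfloor R\rfloor}.
\]
Next, \eqref{eq:doob} with $\lambda=1/(2R)$ gives
\[
\pr_x\Big(\sup_{s\le R^3}|S(s)-x|>R^2\Big)\le2de^{-R/4}.
\]
Thus $\pr_x(G^c,\tau>R^3)\le e^{-cR}$. The event $G$ is determined by time $R^3$, so Lemmas~\ref{lem:rough} and~\ref{lem:CS} yield
\[
\pr^{(V)}_x(G^c)\le\exp\big(Cd^4\log^2T-cR\big)\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:domination}
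Let $y\in W^d$ satisfy $g(y)\ge R$ and $|y|\le T$, and put $y'=y+3m\rho$. Let $F$ be a measurable $[0,1]$-valued function of paths on $[0,2T]$. Suppose that, for some $\eta\in[0,1]$, we have $|F(w)-F(w')|\le\eta$ whenever $\sup_{t\le2T}|w(t)-w'(t)|\le4dm$. Then
\[
\E^{(V)}_y[F(S)]\le\E^{(\Delta)}_{y'}[F(B)]+\eta+o(1),
\]
where the $o(1)$ is uniform in $y$, $F$ and $\eta$.
\end{lemma}

\begin{proof}
Start $S$ and $B$ at $y$. Independently for each $j$, couple $S_j$ and $B_j$ at integer times by (A), and fill in the paths according to their conditional laws. Oscillations over unit intervals are controlled by~\eqref{eq:doob} with $t=1$ and $\lambda=\lambda_0$. As $m/\log T\to\infty$, the event $\C=\{\sup_{t\le2T}|S(t)-B(t)|\le m\}$ satisfies
\[
\pr(\C^c)\le CdTe^{-cm}.
\]

The process $B'=B+3m\rho$ is a Brownian motion started at $y'$. Let $\tau'$ be its exit time from $W^d$. On $\C$, for $t\le2T$ and $i<j$, we have $|B'(t)-S(t)|\le4dm$ and, because $m\ge r$,
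\[
B'_j(t)-B'_i(t)\ge S_j(t)-S_i(t)+r(j-i).
\]
Consequently, on $\C\cap\{\tau>2T\}$,
\[
\tau'>2T,\qquad F(S)\le F(B')+\eta,\qquad V(S(2T))\le h(S(2T))\le\Delta(B'(2T)).
\]
Using these three facts on $\C$ and Lemma~\ref{lem:CS} on $\C^c$, we obtain
\begin{align*}
V(y)\,\E^{(V)}_y[F(S)]&\le\E\big[(F(B')+\eta)\Delta(B'(2T));\tau'>2T\big]+e^{Cd^2\log T-cm}\\
&=\Delta(y')\big(\E^{(\Delta)}_{y'}[F(B)]+\eta\big)+o(1).
\end{align*}
Finally, $rd^2/R\le md^2/R=1/\log T$. So Proposition~\ref{prop:V} and~\eqref{eq:ratio} give $\Delta(y')/V(y)\to1$ uniformly in $y$, while $V(y)\ge1/2$ by~\eqref{eq:half}. Dividing by $V(y)$ completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the portmanteau theorem~\cite[Section 6]{bill}, it suffices to show that $\E^{(V)}_x[f(\Phi_TS)]\to\E[f(\L)]$ for each measurable, uniformly continuous $f$ with values in $[0,1]$. We only need to prove
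\begin{equation}\label{eq:limsup}
\limsup_{T\to\infty}\E^{(V)}_x[f(\Phi_TS)]\le\E[f(\L)],
\end{equation}
since the matching lower bound is~\eqref{eq:limsup} for $1-f$.

Put $F=f\circ\Phi_T$ and $\ell=|x|+3R^2$, so that $\ell=o(T^\gamma)$ by~\eqref{eq:scales}. For large $T$, the value $F(w)$ depends only on the restriction of $w$ to $[T/2,2T]$. By the uniform continuity of $f$, there is $\eta_T\to0$ such that
\begin{equation}\label{eq:modulus}
|F(w)-F(w')|\le\eta_T\quad\text{whenever}\quad\sup_{T/2\le t\le2T}|w(t)-w'(t)|\le\ell.
\end{equation}

Lemma~\ref{lem:separation} and the strong Markov property at $\nu$ give
\[
\E^{(V)}_x[F(S)]\le\sup_{s,y}\E^{(V)}_y[F(S(\cdot-s))]+o(1).
\]
Here the supremum is over $0\le s\le R^3$ and over $y$ with $g(y)\ge R$ and $|y|\le|x|+R^2$. The shifted functional is well defined because $R^3<T/2$.

Fix such a pair $(s,y)$. Since $4dm\le\ell$, Lemma~\ref{lem:domination} applies to $w\mapsto F(w(\cdot-s))$ with $\eta=\eta_T$. Combining it with (B) and the stationarity of the increments of $H$, we get
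\[
\E^{(V)}_y[F(S(\cdot-s))]\le\E\big[F\big(\eig(\diag y'+H(\cdot)-H(s))\big)\big]+o(1),
\]
uniformly in $(s,y)$. Weyl's inequality, $|\eig A-\eig A'|\le\|A-A'\|$ for Hermitian matrices and the operator norm, shows that for all $t$
\[
\big|\eig(\diag y'+H(t)-H(s))-\eig H(t)\big|\le|y'|+\|H(s)\|.
\]
We have $|y'|\le|x|+2R^2$. Also $\E\|H(s)\|^2\le\E\tr H(s)^2=d^2s$, so $\|H(s)\|\le R^2$ outside an event of probability at most $d^2/R\to0$. Outside that event the last display is at most $\ell$, and~\eqref{eq:modulus} applies. Altogether,
\[
\E^{(V)}_x[F(S)]\le\E[f(\Phi_T\eig H)]+o(1).
\]

It remains to account for the rounding in $d$. Let $\kappa=dT^{-a}=1+O(1/d)$. By Brownian scaling, $\Phi_T\eig H$ has the law of
\[
\big(\kappa^{-1/6}D^d_i(\kappa^{1/3}t)+O(d^{-1/3})\big)_{i\le k,\ |t|\le L},
\]
where the error is deterministic and uniform in $t$. By (C) and the continuity of $\L$, we conclude that $\E[f(\Phi_T\eig H)]\to\E[f(\L)]$. This proves~\eqref{eq:limsup}.
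\end{proof}

\appendix

\section{The overshoot condition}

\begin{lemma}
Let $X$ be centred, with unit variance and $\E e^{\delta_0|X|}<\infty$ for some $\delta_0>0$. Then~\eqref{eq:O} holds for some $\delta\in(0,1]$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ has a log-concave density.
\item[(b)] For each of $Z=X$ and $Z=-X$, either $Z$ is bounded above, or there is a variable $\zeta\ge0$ with an exponential moment that dominates $(Z-\theta\mid Z>\theta)$ in likelihood ratio order for all $\theta\ge0$.
\end{enumerate}
\end{lemma}

Cases (a) and (b) cover Conditions (ii) and (ii)$'$ of~\cite{dfw}, respectively.

\begin{proof}
Fix $Z=\pm X$. It is enough to find one variable $\zeta\ge0$ with an exponential moment that stochastically dominates every overshoot $(Z-\theta\mid Z\ge\theta)$, $\theta\ge0$. We can then take $\delta$ so small that $\E e^{\delta\zeta}\le4/3$.

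In case (a), the tail $Q(u)=\pr(Z\ge u)$ is log-concave by Pr\'ekopa's theorem~\cite{prekopa}. Hence $Q(\theta+u)Q(0)\le Q(\theta)Q(u)$ for $\theta,u\ge0$, and $\zeta=(Z\mid Z\ge0)$ works.

In case (b), a constant works if $Z$ is bounded above. Otherwise the given $\zeta$ works. Indeed, likelihood ratio order implies stochastic order~\cite[Section 1.C]{ss}, and conditioning on $Z\ge\theta$ rather than $Z>\theta$ only moves some of the overshoot's mass to zero.
\end{proof}

\end{document}
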